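\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{facts}[lemma]{Facts}
\newtheorem*{theorem1}{Theorem I}
\newtheorem*{theorem2}{Theorem II}
\newtheorem*{theorem3}{Theorem III}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{openquestion}[lemma]{Open Question}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Span}{Span}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}

\title[Connected and pointed Hopf algebras of polynomial growth]
{Connected and pointed Hopf algebras of polynomial growth in arbitrary characteristic}
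\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finitely generated Hopf algebra of finite Gelfand-Kirillov dimension. It has been asked whether $H$ is noetherian and whether $\GK H$ is an integer. For connected $H$ in characteristic zero both answers are positive, by a theorem of Zhuang. We settle the connected case over every field: a finitely generated connected Hopf algebra either grows at least like $\exp\sqrt n$, or is noetherian with polynomial growth of integer degree. We also answer both questions for pointed Hopf algebras whose group acts locally finitely, with eigenvalues congruent to $1$ at some place of the field. This covers all pointed Hopf algebras over $p$-groups, abelian or not, in characteristics $0$ and $p$. No classification of Nichols algebras is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A $k$-algebra $A$ is \emph{affine} if it is generated by a finite dimensional subspace $U\ni 1$. Its growth function is then $\gamma_A(n)=\dim U^n$. We write $f\preceq g$ if there is an integer $C$ with $f(n)\le Cg(Cn)$ for all $n\geq 1$, and $f\asymp g$ if $f\preceq g\preceq f$. Up to $\asymp$ the function $\gamma_A$ does not depend on $U$. The Gelfand-Kirillov dimension is
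\[
\GK A=\limsup_n \frac{\log \gamma_A(n)}{\log n},
\]
and for an arbitrary algebra it is the supremum over the affine subalgebras. For an affine connected graded algebra $R$ we take $\gamma_R(n)=\dim R_{\le n}$, and $H_R(t)$ denotes its Hilbert series. \emph{Noetherian} means left and right noetherian.

Let $H$ be a Hopf algebra with group of group-like elements $G=G(H)$. It is \emph{pointed} if its coradical is $kG$, and \emph{connected} if its coradical is $k$. No grading is assumed. We study the following two problems, see \cite{BG, Zh, AHV2}.

\begin{question}\label{Q}
\begin{enumerate}
\item Is an affine Hopf algebra of finite Gelfand-Kirillov dimension noetherian?
\item Is the Gelfand-Kirillov dimension of a Hopf algebra an integer, whenever it is finite?
\end{enumerate}
\end{question}

Zhuang \cite{Zh} answered both for connected Hopf algebras in characteristic zero, by showing that the graded algebra of the coradical filtration is a polynomial ring. In characteristic $p$ this graded algebra fails to be noetherian already for $H=k[x]$, see Example \ref{exkx}.

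Another approach uses Poincar\'e-Birkhoff-Witt bases indexed by Lyndon words \cite{Kh, ZSL}. In characteristic $p$ a generator in such a basis may have finite height. Polynomial growth does not visibly exclude infinitely many generators of finite height in sparse degrees, and such a family could produce a non-integer dimension. Positive results in characteristic $p$ are known for restricted enveloping algebras \cite{PP} and for iterated Hopf Ore extensions \cite{BZ}. To our knowledge the general connected case has remained open.

In the pointed case much of the work concerns Nichols algebras over abelian groups in characteristic zero, and it goes through their classification \cite{AAH, AG}. Andruskiewitsch, Heckenberger and Vendramin \cite{AHV2} recently conjectured that a post-Nichols algebra over a polycyclic-by-finite group is noetherian exactly when it is affine of finite Gelfand-Kirillov dimension. They confirmed this for Nichols algebras of diagonal type.

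The main results of this paper are Theorems I, II and III. The first one settles Question \ref{Q} for connected Hopf algebras.

\begin{theorem1}
Let $H$ be an affine connected Hopf algebra over an arbitrary field. Exactly one of the following holds.
\begin{enumerate}
\item $\gamma_H(n)\succeq\exp\sqrt n$.
\item $\gamma_H(n)\asymp n^d$ for an integer $d\ge0$, and $H$ is noetherian and Auslander-Gorenstein.
\end{enumerate}
\end{theorem1}

The bound in (1) is sharp, see Example \ref{exm0}. For pointed Hopf algebras we need a condition on the group action.

\begin{definition}\label{defru}
A linear action of a group $G$ on a $k$-vector space is \emph{residually unipotent} if it is locally finite and there is a valuation ring $\cO$ of an algebraic closure $\overline k$, with maximal ideal $\fm$, such that all eigenvalues of all elements of $G$ lie in $1+\fm$. The case $\cO=\overline k$ is allowed. We call the characteristic of $\cO/\fm$ the \emph{residue characteristic}.
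\end{definition}

\begin{hypothesis}\label{hyp}
$H$ is an affine pointed Hopf algebra, and the action of $G=G(H)$ on $H/H(kG)^+$ by left multiplication is residually unipotent. Here $(kG)^+$ is the augmentation ideal.
\end{hypothesis}

\begin{theorem2}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item If $\GK H<\infty$, then $H$ is noetherian and $\gamma_H(n)\asymp n^d$ for an integer $d\geq 0$.
\item If $\GK H=\infty$ and $G$ is virtually nilpotent, then $\gamma_H(n)\succeq\exp\sqrt n$.
\end{enumerate}
\end{theorem2}

\begin{corollary}\label{cor}
Let $p$ be a prime, let $k$ have characteristic $0$ or $p$, and let $H$ be a pointed Hopf algebra in which the order of every group-like element is a power of $p$. Then $\GK H$ is an integer or infinite. If $H$ is affine and $\GK H<\infty$, then $H$ is noetherian.
\end{corollary}

These statements are proved in Section \ref{secproofs}. They rest on the following result, which applies to Nichols algebras and to all their pre-Nichols covers. Its terminology is recalled in Subsection \ref{secbraided}.

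\begin{theorem3}
Let $V$ be a finite dimensional positively graded Yetter-Drinfeld module over a group $G$. Suppose that the action of $G$ on $V$ is residually unipotent, with residue characteristic $p\ge0$. Let $R=T(V)/I$, where $I$ is a graded biideal. Exactly one of the following holds.
\begin{enumerate}
\item $\gamma_R(n)\succeq\exp\sqrt n$.
\item $R$ is noetherian, and there are positive integers $a_i,b_j,h_j$ such that
\begin{equation}\label{hilb}
H_R(t)=\prod_{i=1}^{d}\frac1{1-t^{a_i}}\;\prod_{j=1}^{e}\frac{1-t^{p^{h_j}b_j}}{1-t^{b_j}},
\end{equation}
with $e=0$ if $p=0$. In particular $\gamma_R(n)\asymp n^d$.
\end{enumerate}
\end{theorem3}

We do not settle Question \ref{Q} for all pointed Hopf algebras. Hypothesis \ref{hyp} excludes, for instance, an eigenvalue of order $6$. Nor do we treat the converse question, whether a noetherian Hopf algebra has finite dimension $\GK H$.

The method is to degenerate $H$ to a graded bialgebra generated by primitive elements, while controlling the growth. Several ingredients come from earlier work.
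\begin{itemize}
\item Generators with a triangular coproduct are used in \cite{Kh, ZSL}.
\item Degenerations of Nichols algebras along flags appear in \cite{AAH}.
\item Reduction modulo $p$, followed by a filtration coming from a $p$-group, is an idea of Heckenberger, Meir and Vendramin \cite{HMV}, developed further in \cite{AHV1}.
\item The last step uses the absence of gaps in the degrees of a graded Lie algebra. This goes back to Smith \cite{Sm}, and it appears in \cite{GI} as connectedness of the set of Lyndon atoms.
\end{itemize}

Section \ref{secprim} treats primitively generated bialgebras. In Section \ref{secspec} we specialize a braiding to the flip and prove Theorem III. Section \ref{secfilt} constructs the filtration which replaces the coradical filtration. Theorems I and II are proved in Section \ref{secproofs}, and Section \ref{secex} contains examples.

\section{Graded bialgebras generated by primitive elements}\label{secprim}

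\subsection{Standard results}
We collect the theorems that will be used without proof.

\begin{facts}\label{facts}
\begin{enumerate}
\item\label{fborel} (Borel, \cite[Section 7]{MM}.) An affine, commutative, connected graded bialgebra over a perfect field $\kappa$ of characteristic $p\geq0$ is, as a graded algebra, a finite tensor product of algebras $\kappa[x]$ and, if $p>0$, algebras $\kappa[x]/(x^{p^h})$.
\item\label{fshir} (Shirshov, \cite[Chapter 4]{Ro}.) Let $\Lambda$ be a finitely generated algebra over a commutative ring $\cO$ which satisfies a standard identity. If every word in the generators is integral over $\cO$, then $\Lambda$ is a finitely generated $\cO$-module.
\item\label{ftw} (Taft-Wilson, \cite[Theorem 5.4.1]{Mo}.) Let $C_0\subseteq C_1\subseteq\cdots$ be the coradical filtration of a pointed coalgebra. For $n\ge1$ the space $C_n$ is spanned by elements $x$ such that
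\[
\Delta x-x\otimes g-h\otimes x\in C_{n-1}\otimes C_{n-1}
\]
for some group-like elements $g,h$.
\item\label{fgrom} (Gromov \cite{Gr}; Bass and Guivarc'h, see \cite[Chapter 11]{KL}.) A finitely generated group $G$ with $\GK kG<\infty$ is virtually nilpotent. A finitely generated virtually nilpotent group has $\gamma_{kG}(n)\asymp n^e$ for an integer $e$.
\item\label{fnoeth} (\cite[Chapter 1]{MR}, \cite{Bj}.) A skew group ring of a polycyclic-by-finite group over a noetherian ring is noetherian. A ring with an exhaustive $\mathbb N$-filtration is noetherian if its associated graded ring is noetherian. It is Auslander-Gorenstein if its associated graded ring is noetherian and Auslander-Gorenstein.
\end{enumerate}
\end{facts}

\subsection{The growth alternative}

\begin{lemma}\label{lemindep}
Let $u_1,\dots,u_r$ be linearly independent primitive elements of a bialgebra. Then the $2^r$ products $u_S=u_{i_1}\cdots u_{i_s}$, where $S=\{i_1<\dots<i_s\}\subseteq\{1,\dots,r\}$, are linearly independent.
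\end{lemma}

\begin{proof}
For $s\ge1$ let $\delta_s$ be the iterated coproduct into $s$ tensor factors, followed by $(\mathrm{id}-\varepsilon)^{\otimes s}$. Then $\delta_s(u_S)=0$ if $|S|<s$. If $|S|=s$, then $\delta_s(u_S)$ is the sum of the tensors $u_{j_1}\otimes\dots\otimes u_{j_s}$ over all orderings $(j_1,\dots,j_s)$ of $S$. These sums are linearly independent in every characteristic. Given a linear relation among the $u_S$, apply $\delta_s$ for the largest $s=|S|$ which occurs in it.
\end{proof}

\begin{proposition}\label{propflip}
Let $R$ be a connected graded bialgebra over a field $\kappa$ of characteristic $p\ge0$, generated by finitely many homogeneous primitive elements. Then either $\gamma_R(n)\succeq\exp\sqrt n$, or $R$ is noetherian and Auslander-Gorenstein and its Hilbert series has the form \eqref{hilb}.
\end{proposition}

\begin{proof}
Let $w$ be the largest degree of a generator. Let $\fg\subseteq R$ be the Lie subalgebra generated by the generators under the commutator alone; we do not close it under $p$-th powers. It is graded, it consists of primitive elements, and it is spanned by left-normed commutators of generators.

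Suppose first that $\dim\fg=\infty$. Then there are nonzero left-normed commutators of arbitrarily large degree. All initial segments of such a commutator are nonzero. Their degrees begin at most at $w$ and increase by steps of at most $w$. Hence for every $j\ge1$ there is a nonzero homogeneous $u_j\in\fg$ with
\[
(j-1)w<\deg u_j\le jw.
\]
The $u_j$ have distinct degrees, so they are linearly independent. For $S\subseteq\{1,\dots,r\}$ the product $u_S$ has degree at most $wr^2$. Lemma \ref{lemindep} gives $\gamma_R(wr^2)\ge2^r$ for all $r$, that is, $\gamma_R(n)\succeq\exp\sqrt n$.

Suppose now that $\dim\fg<\infty$. The graded subspaces $(\kappa+\fg)^i$ form an exhaustive bialgebra filtration of $R$. The associated graded bialgebra $B$ is generated by the image of $\fg$, so it is affine and commutative. It inherits the grading of $R$, and $H_B=H_R$. Apply Fact \ref{facts}(\ref{fborel}) after extending scalars to $\overline\kappa$. This gives \eqref{hilb}, and it shows that $B\otimes\overline\kappa$ is a complete intersection. Thus $B$ is a commutative noetherian Gorenstein ring of finite Krull dimension, and so it is Auslander-Gorenstein. Fact \ref{facts}(\ref{fnoeth}) completes the proof.
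\end{proof}

\section{Specializations of braided bialgebras}\label{secspec}

\subsection{Braidings and biideals}\label{secbraided}
Let $V$ be a finite dimensional positively graded vector space with a braiding $c$ which maps $V_i\otimes V_j$ to $V_j\otimes V_i$. Write $T=T(V)$, graded by the degrees in $V$. The braiding defines a twisted multiplication on $T\otimes T$, and there is a unique algebra map
\[
\Delta_c:T\longrightarrow T\otimes T,\qquad \Delta_c(v)=v\otimes1+1\otimes v\quad(v\in V).
\]
In a basis of words, the matrix entries of $\Delta_c$ are polynomials with integer coefficients in the entries of $c$. If $c$ is the flip $\tau$, then $\Delta_c$ is the ordinary coproduct for which $V$ is primitive. A \emph{graded biideal} is a homogeneous ideal $I\subseteq T_{>0}$ with $\Delta_c(I)\subseteq I\otimes T+T\otimes I$.

A \emph{positively graded Yetter-Drinfeld module} over a group $G$ is a positively graded $G$-module with a decomposition $V=\bigoplus_{g\in G}V^{(g)}$ into graded subspaces, such that $h\cdot V^{(g)}=V^{(hgh^{-1})}$. Its braiding is
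\begin{equation}\label{ydc}
c(v\otimes v')=(g\cdot v')\otimes v\qquad(v\in V^{(g)}).
\end{equation}

\subsection{Reduction at a valuation}
Let $\cO$ be a valuation ring of $k$, with maximal ideal $\fm$ and residue field $\kappa$. Every finitely generated torsion-free $\cO$-module is free. A \emph{lattice} in $V$ is a finitely generated graded $\cO$-submodule which spans $V$ over $k$.

\begin{lemma}\label{lemspec}
Let $M\subseteq V$ be a lattice with $c(M\otimes M)=M\otimes M$, and let $\overline c$ be the induced braiding on $\overline M=M/\fm M$. For every graded biideal $I$ of $T(V)$ there is a graded biideal $\overline I$ of $T(\overline M)$ with the following properties. Put $R=T(V)/I$ and $\overline R=T(\overline M)/\overline I$.
\begin{enumerate}
\item $H_{\overline R}=H_R$.
\item If $\overline R$ is noetherian, then so is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_{\cO}=I\cap T(M)$ and $R_{\cO}=T(M)/I_{\cO}\subseteq R$. Each component of $R_{\cO}$ is finitely generated and torsion-free. It is therefore free, of rank equal to the dimension of the corresponding component of $R$. Let $\overline I$ be the image of $I_{\cO}$ in $T(\overline M)$. Then $\overline R=R_{\cO}\otimes\kappa$, which gives (1).

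The map $\Delta_c$ sends $T(M)$ into $T(M)\otimes T(M)$, and it reduces to $\Delta_{\overline c}$. The image of $\Delta_c(I_{\cO})$ in $R_{\cO}\otimes_{\cO}R_{\cO}$ is zero, because this module embeds in $R\otimes R$. Reducing modulo $\fm$, we see that $\overline I$ is a biideal.

Let $J$ be a graded right ideal of $R$. The quotient $R_{\cO}/(J\cap R_{\cO})$ is torsion-free, so in each degree $J\cap R_{\cO}$ is a direct summand of $R_{\cO}$. Its image $\overline J$ is thus a right ideal of $\overline R$ with the same Hilbert series as $J$. Hence $J\mapsto\overline J$ preserves strict inclusions. If $\overline R$ is right noetherian, then $R$ has the ascending chain condition on graded right ideals, and an $\mathbb N$-graded ring with this property is right noetherian. Left ideals are treated in the same way.
\end{proof}

\subsection{Two lattices}
The first lattice makes the group action unipotent.

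\begin{lemma}\label{lemlat1}
Let $k$ be algebraically closed and let $G$ be finitely generated. Let $V$ be a finite dimensional positively graded Yetter-Drinfeld module on which all eigenvalues of elements of $G$ lie in $1+\fm$. Then $V$ has a $G$-stable lattice $M=\bigoplus_g (M\cap V^{(g)})$. The reduction $\overline M$ is a Yetter-Drinfeld module on which the augmentation ideal of $\kappa G$ acts nilpotently.
\end{lemma}

\begin{proof}
Let $P_g$ be the projection onto $V^{(g)}$; only finitely many $P_g$ are nonzero. Let $\Lambda\subseteq\operatorname{End}V$ be the $\cO$-algebra generated by these projections and by a finite symmetric generating set of $G$. We have $P_gh=hP_{h^{-1}gh}$. So every word in the generators is $0$, or $h$, or $hP_g$, for some $g,h\in G$.

If $h$ does not commute with $g$, then $(hP_g)^2=0$. If it does, then each eigenvalue of $hP_g$ is $0$ or an eigenvalue of $h$. In all cases the characteristic polynomial of the word has coefficients in $\cO$. By Fact \ref{facts}(\ref{fshir}), $\Lambda$ is a finitely generated $\cO$-module. Take $M=\Lambda M_0$, where $M_0$ is any lattice.

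The characteristic polynomial of each $h\in G$ on $\overline M$ is a power of $t-1$. By Kolchin's theorem $G$ is unitriangular in some basis of $\overline M$.
\end{proof}

The second lattice turns a unipotent braiding into the flip. The filtration used for this need not be compatible with the decomposition $V=\bigoplus_g V^{(g)}$, and this is what allows nonabelian groups.

\begin{lemma}\label{lemlat2}
Let $V$ be a finite dimensional positively graded Yetter-Drinfeld module over $G$, defined over a field $\kappa$. Suppose that the augmentation ideal $\fa$ of $\kappa G$ acts nilpotently on $V$. Then $V\otimes\kappa(z)$ has a lattice $M$ over $\kappa[z]_{(z)}$ such that $c(M\otimes M)=M\otimes M$ and $\overline c=\tau$.
\end{lemma}

\begin{proof}
Put $W^i=\fa^iV$ and $\Phi^s=\sum_{i+j=s}W^i\otimes W^j$. By \eqref{ydc} we have $c=\tau u$, where $u(v\otimes v')=v\otimes g\cdot v'$ for $v\in V^{(g)}$. The operator $u$ commutes with $h\otimes h$ for every $h\in G$. Also
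\begin{equation}\label{diag}
(h\otimes h-1)\Phi^s\subseteq\Phi^{s+1},
\end{equation}
since $h\otimes h-1=(h-1)\otimes h+1\otimes(h-1)$. We claim that
\begin{equation}\label{raise}
(u-1)(W^i\otimes W^j)\subseteq\Phi^{i+j+1}\qquad\text{for all } i,j\geq0.
\end{equation}

We use induction on $i$. For $i=0$ the claim follows from $(u-1)(v\otimes v')=v\otimes(g-1)v'$, where $v\in V^{(g)}$. For $i>0$ the space $W^i$ is spanned by the vectors $(h-1)v$ with $v\in W^{i-1}$. For $v'\in W^j$ one has
\[
(h-1)v\otimes v'=(h\otimes h-1)(v\otimes h^{-1}v')-v\otimes(1-h^{-1})v'.
\]
Apply $u-1$. It commutes with $h\otimes h-1$, so the first term goes into $\Phi^{i+j+1}$ by the induction hypothesis and \eqref{diag}. The second term lies in $W^{i-1}\otimes W^{j+1}$, so it goes into $\Phi^{i+j+1}$ by the induction hypothesis. This proves \eqref{raise}.

The $W^i$ are graded subspaces, and $W^i=0$ for large $i$. Choose a homogeneous basis $e_1,\dots,e_m$ of $V$ and integers $s_a\ge0$ such that $W^i=\Span\{e_a\mid s_a\ge i\}$. Let $M$ be the lattice with basis $z^{-s_a}e_a$. By \eqref{raise},
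\[
(u-1)(M\otimes M)\subseteq z(M\otimes M).
\]
Thus $c$ preserves $M\otimes M$ and is congruent to $\tau$ modulo $z$. In particular it is invertible on $M\otimes M$.
\end{proof}

\subsection{Proof of Theorem III}
An extension of scalars does not change the Hilbert series, and the noetherian property descends along it. So we may assume that $k$ is algebraically closed. We may also replace $G$ by the subgroup generated by the finitely many $g$ with $V^{(g)}\ne0$, since this does not change $c$.

Apply Lemma \ref{lemspec} to the lattice of Lemma \ref{lemlat1}. This gives a quotient of the same kind over $\kappa=\cO/\fm$, and now the augmentation ideal of $\kappa G$ acts nilpotently on the generating module. Extend scalars to $\kappa(z)$, and apply Lemma \ref{lemspec} again, to the lattice of Lemma \ref{lemlat2}.

The result is a connected graded bialgebra $R'$ over $\kappa$, in the ordinary sense, generated by finitely many homogeneous primitive elements. It satisfies $H_{R'}=H_R$, and $R$ is noetherian if $R'$ is. Proposition \ref{propflip}, applied to $R'$, gives the alternative. Its two cases are exclusive, since \eqref{hilb} implies $\gamma_R(n)\asymp n^d$. \qed

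\section{A filtration with skew-primitive generators}\label{secfilt}

In this section $H$ is an affine pointed Hopf algebra and $G=G(H)$. Choose a finite dimensional subcoalgebra $C\ni1$ which generates $H$, and enlarge it so that its set of group-like elements is closed under inversion. Let $C_0\subseteq C_1\subseteq\cdots$ be the coradical filtration of $C$. Put $\omega_0=0$ and $\omega_n=3^n$ for $n\ge1$, and define
\[
F_N=\sum C_{n_1}C_{n_2}\cdots C_{n_r},
\]
where the sum is over all $r\geq1$ and all $(n_1,\dots,n_r)$ with $\omega_{n_1}+\dots+\omega_{n_r}\le N$. From now on $\gr H$ refers to this filtration.

\subsection{The associated graded bialgebra}

\begin{proposition}\label{propgr}
The group $G$ is finitely generated, and $\gr H$ is a skew group ring $R\rtimes G$ with $kG$ in degree $0$. Here $R=T(V)/I$, where $V$ is a positively graded Yetter-Drinfeld module over $G$ and $I$ is a graded biideal. Moreover:
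\begin{enumerate}
\item $V$ is finitely generated as a $G$-module;
\item each $G$-module $R_N$ is a subquotient of $H/H(kG)^+$.
\end{enumerate}
In particular, under Hypothesis \ref{hyp} the space $V$ is finite dimensional and the action on it is residually unipotent.
\end{proposition}

\begin{proof}
For $n\ge1$ we have
\[
\Delta C_n\subseteq C_n\otimes C_0+C_0\otimes C_n+C_{n-1}\otimes C_{n-1},
\qquad 2\omega_{n-1}<\omega_n .
\]
Hence $(F_N)$ is an exhaustive bialgebra filtration. The term $F_0$ is the group algebra of the group generated by the group-like elements of $C$. The lowest term of a coalgebra filtration contains the coradical \cite[Lemma 5.3.4]{Mo}. Therefore $F_0=kG$, and $G$ is finitely generated.

The algebra $\gr H$ is generated by $G$ and by the images of the spaces $C_n$ in degree $\omega_n$. By Fact \ref{facts}(\ref{ftw}) and the inequality $2\omega_{n-1}<\omega_n$, these images are spanned by skew-primitive elements. Multiply them on the right by suitable elements of $G$. We obtain finitely many homogeneous $y$ of positive degree which generate $\gr H$ together with $G$, and which satisfy
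\begin{equation}\label{skew}
\Delta y=y\otimes1+g\otimes y\qquad\text{for some }g\in G .
\end{equation}
Let $V$ be the span of all their $G$-conjugates, and let $V^{(g)}$ be the set of $y\in V$ satisfying \eqref{skew}. Then $V=\bigoplus_gV^{(g)}$ is a Yetter-Drinfeld module under conjugation, and (1) holds.

Let $R$ be the subalgebra generated by $V$. It is stable under conjugation, so $\gr H=\sum_g Rg$. Let $\pi:\gr H\to kG$ be the projection onto degree $0$. By \eqref{skew},
\[
(\mathrm{id}\otimes\pi)\Delta(rg)=rg\otimes g\qquad (r\in R,\ g\in G).
\]
So the sum is direct, and $\gr H=R\rtimes G$.

Let $I$ be the kernel of $T(V)\to R$, and define $\theta:\gr H\to R$ by $\theta(rg)=r$. For $v_i\in V^{(g_i)}$ we have
\[
\Delta(v_1\cdots v_m)=\prod_{i=1}^m(v_i\otimes1+g_i\otimes v_i).
\]
Moving the $g_i$ to the right in the first tensor factor produces the braiding \eqref{ydc}. Thus $(\theta\otimes\mathrm{id})\Delta(v_1\cdots v_m)$ is the image of $\Delta_c(v_1\cdots v_m)$ in $R\otimes R$; this is the usual Radford biproduct construction. Consequently $I$ is a graded biideal.

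Finally, lifts of a homogeneous basis of $R$ form a basis of $H$ as a free right $kG$-module, and the lifts of degree at most $N$ form a basis of $F_N$. Hence the modules $F_N/F_N(kG)^+$ filter $H/H(kG)^+$, with successive quotients $R_N$. Left multiplication by $g$ induces conjugation on $R_N$, because $gr=(grg^{-1})g$. This proves (2).
\end{proof}

\subsection{Comparison of growth}

\begin{proposition}\label{propgrowth}
In the notation of Proposition \ref{propgr}, suppose that $\dim V<\infty$. Then $\gamma_R\,\gamma_{kG}\preceq\gamma_H$. If $R$ is noetherian, then $\gamma_R\,\gamma_{kG}\asymp\gamma_H$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_m$ be a homogeneous basis of $V$, with degrees at most $w$, and choose lifts $\widetilde v_i\in F_{\deg v_i}$. Extend $v_i\mapsto\widetilde v_i$ to an algebra map $T(V)\to H$, written $f\mapsto\widetilde f$. Let $\mathcal B$ be a set of words in the $v_i$ whose images form a basis of $R$. The elements $\widetilde b g$, with $b\in\mathcal B$, $\deg b\le N$ and $g\in G$, form a basis of $F_N$.

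Let $S\ni1$ be a finite symmetric generating set of $G$, and put $U=\Span(S\cup\{\widetilde v_1,\dots,\widetilde v_m\})$. This space generates $H$. Define
\[
D(N,L)=\Span\{\widetilde bg\mid b\in\mathcal B,\ \deg b\le N,\ g\in S^L\}.
\]
Then $\dim D(N,L)=\gamma_R(N)\gamma_{kG}(L)$ and $D(n,n)\subseteq U^{2n}$. This proves the first assertion.

Suppose that $R$ is noetherian. A noetherian connected graded algebra is finitely presented, so $I$ has finitely many homogeneous generators $f_j$. For $s\in S$ we have
\[
s\widetilde v_i-\widetilde{s\cdot v_i}\;s\in F_{\deg v_i-1},
\qquad \widetilde f_j\in F_{\deg f_j-1}.
\]
There are only finitely many such elements. So there is a constant $K$ for which they lie in $D(\deg v_i-1,K)$ and $D(\deg f_j-1,K)$, respectively.

Give $\widetilde v_i$ the weight $\deg v_i$ and give the elements of $S$ the weight $0$. Let $E(N,L)$ be the span of the monomials in these letters which have weight at most $N$ and contain at most $L$ letters from $S$. We claim that
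\begin{equation}\label{reduce}
E(N,L)\subseteq D(N,L)+E(N-1,L+K),
\end{equation}
where $E(-1,\cdot)=0$.

In a monomial of weight $N$, move the letters from $S$ to the right, one step at a time. Each step creates an error in $E(N-1,L+K)$. What remains is $\widetilde f g$, with $f\in T(V)_N$ and $g\in S^L$. Write $f$ as a combination of words in $\mathcal B$ and of products $f'f_jf''$. The former contribute to $D(N,L)$ and the latter to $E(N-1,L+K)$. This proves \eqref{reduce}.

Iterating \eqref{reduce}, we obtain
\[
U^n\subseteq E(wn,n)\subseteq D(wn,\,n+Kwn).
\]
Hence $\gamma_H\preceq\gamma_R\,\gamma_{kG}$.
\end{proof}

\section{Noetherian Hopf algebras and the growth gap}\label{secproofs}

\subsection{Proof of Theorem I}
Here $G$ is trivial. By Proposition \ref{propgr}, $\gr H=R$ is a connected graded bialgebra generated by finitely many homogeneous primitive elements. We apply Proposition \ref{propflip} to it.

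If $\gamma_R(n)\succeq\exp\sqrt n$, then the same holds for $H$, by Proposition \ref{propgrowth}. Otherwise $R$ is noetherian and Auslander-Gorenstein, and $\gamma_R(n)\asymp n^d$. Then $H$ has the same three properties, by Fact \ref{facts}(\ref{fnoeth}) and Proposition \ref{propgrowth}. \qed

\subsection{Proof of Theorem II}
By Proposition \ref{propgr}, we have $\gr H=R\rtimes G$, and Theorem III applies to $R$. If $\GK H<\infty$, then $G$ is virtually nilpotent, by Fact \ref{facts}(\ref{fgrom}). So in both parts of the theorem $G$ is finitely generated and virtually nilpotent, and $\gamma_{kG}(n)\asymp n^e$ for an integer $e$.

If $\gamma_R(n)\succeq\exp\sqrt n$, then $\gamma_H(n)\succeq\exp\sqrt n$ by Proposition \ref{propgrowth}, and $\GK H=\infty$.

Otherwise $R$ is noetherian and $\gamma_R(n)\asymp n^{d'}$ for an integer $d'$. Proposition \ref{propgrowth} gives $\gamma_H(n)\asymp n^{d'+e}$. The group $G$ is polycyclic-by-finite. By Fact \ref{facts}(\ref{fnoeth}), $R\rtimes G$ is noetherian, and hence so is $H$. Both parts of the theorem follow. \qed

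\subsection{Proof of Corollary \ref{cor}}
Suppose first that $H$ is affine and $\GK H<\infty$. Then $G$ is a finitely generated, virtually nilpotent torsion group, so it is a finite $p$-group. Its action on any module is locally finite, and each eigenvalue $\zeta$ satisfies $\zeta^{p^a}=1$ for some $a$.

In characteristic $p$ take $\cO=\overline k$. In characteristic $0$ take a valuation ring $\cO$ of $\overline k$ whose maximal ideal contains $p$. In either case
\[
(\zeta-1)^{p^a}\equiv\zeta^{p^a}-1=0\pmod{\fm},
\]
so $\zeta\in1+\fm$. Thus Hypothesis \ref{hyp} holds. By Theorem II, $H$ is noetherian and $\GK H$ is an integer.

In general, every finite subset of $H$ lies in a finite dimensional subcoalgebra. This subcoalgebra generates a pointed subbialgebra. Its group-like elements have finite order, so they form a group, and the subbialgebra is a Hopf subalgebra \cite[Lemma 5.2.10]{Mo}. Therefore $\GK H$ is a supremum of dimensions of affine Hopf subalgebras, each of which is an integer or infinite. \qed

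\section{Examples and open questions}\label{secex}

\begin{example}\label{exkx}
Let $k$ have characteristic $p>0$, and let $H=k[x]$ with $x$ primitive. All powers $x^{p^i}$ are primitive. The graded algebra of the coradical filtration is
\[
k[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots),
\]
which is not noetherian and has Gelfand-Kirillov dimension $0$. The filtration of Section \ref{secfilt}, with $C=k+kx$, gives $\gr H=k[x]$.
\end{example}

\begin{example}\label{exm0}
Let $\fg$ have a basis $e_1,e_2,\dots$, with nonzero brackets $[e_1,e_i]=e_{i+1}$ for $i\ge2$. Over any field $U\fg$ is a connected Hopf algebra with two generators. With $\deg e_i=i$ its Hilbert series is $\prod_{i\ge1}(1-t^i)^{-1}$, so its growth is equivalent to $\exp\sqrt n$, as in \cite{Sm}. Thus the lower bounds in Theorems I, II and III cannot be improved.
\end{example}

\begin{example}
Suppose that a pointed Hopf algebra $H$ is generated by a finitely generated group $G=G(H)$ and a finite dimensional subspace $W$ stable under conjugation by $G$. Then $H/H(kG)^+$ is a quotient of the $G$-module $T(W)$. Hence Hypothesis \ref{hyp} holds whenever the action on $W$ is residually unipotent. This is so in each of the following cases.
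\begin{enumerate}
\item $G$ acts on $W$ by unipotent operators.
\item $k$ has characteristic $0$ or $p$, and all eigenvalues on $W$ are roots of unity of $p$-power order.
\item All eigenvalues on $W$ are monomials in $q_1^{\pm1},\dots,q_r^{\pm1}$, where the $q_i$ are algebraically independent over the prime field.
\end{enumerate}
In case (3) take a valuation ring whose maximal ideal contains all $q_i-1$.
\end{example}

\begin{openquestion}
Does Theorem III, with \eqref{hilb} replaced by polynomial growth of integer degree, hold for all finite dimensional Yetter-Drinfeld modules over groups? By the proof of Theorem II, this would answer Question \ref{Q} for every affine pointed Hopf algebra $H$ such that $G(H)$ acts locally finitely on $H/H(kG)^+$.
\end{openquestion}

\end{document}
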